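\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lcm}{\operatorname{lcm}}

\title{The squarefree Tur\'an problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
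We consider how far a polynomial of degree $n$ can be from a squarefree polynomial of degree at most $n$, where distance is the sum of the absolute values of the changes to the coefficients. Over $\FF_p$, we show that the largest distance is exactly $3$ for every prime $p$ and all large $n$. This answers a question of Dubickas and Sha in the negative, and replaces a bound of Filaseta and Moy, which grows like a power of $\log n$, by the optimal constant. The proof sorts the terms of a polynomial by their exponents modulo $p$. Over $\ZZ$, we show that the distance never exceeds $3$. Furthermore, we prove the conjecture of Dubickas and Sha that it never exceeds $2$, for all polynomials of large degree and for monic polynomials of every degree.
\end{abstract}

\maketitle

\section{Introduction}

Fix a polynomial $f$ of degree $n$ with coefficients in $\ZZ$ or in a prime field $\FF_p$. Its \textit{length} $L(f)$ is the sum of the absolute values of its coefficients, where elements of $\FF_p$ are represented by integers in $(-p/2,p/2]$. We call $f$ \textit{squarefree} if it is nonzero and has no repeated root in an algebraic closure, and we set
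\[
d(f)=\min\{L(f-g): g \text{ is squarefree and }\deg g\le n\},
\]
with $g$ ranging over polynomials with coefficients in the same ring as $f$.

Tur\'an asked whether every integer polynomial lies within bounded distance of an irreducible one of no larger degree; see \cite{Schinzel}. Dubickas and Sha \cite{DS} posed the squarefree version. They conjectured that $d(f)\le2$ for every $f\in\ZZ[x]$ (see \cite{DS} and \cite[Conj 1.2]{FM}), and they asked whether $d(f)\le 2$ for every prime $p$ and every $f\in\FF_p[x]$ \cite[Question 6.2]{DS}. Over $\ZZ$, they showed that distance $2$ suffices if $g$ may have arbitrarily large degree, and that distance $1$ fails in every degree $n\geq16$. With the degree restriction in place, it was not known whether $d(f)$ is bounded at all. The best previous bound we know is that of Filaseta and Moy \cite{FM}, who proved $d(f)\le(\log n)^{2\log2+o(1)}$ over $\FF_2$ and over $\ZZ$.

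In this paper, we prove that for every prime $p$ and all large $n$, the maximum of $d(f)$ over $f\in\FF_p[x]$ of degree $n$ is exactly $3$. Over $\ZZ$, we prove that $d(f)\le3$ always, and that the conjectured bound $d(f)\le 2$ holds for all $f$ of large degree and for all monic $f$. The conjecture remains open in finitely many degrees, for a restricted class of polynomials; see Remark \ref{rem: open}.

Our starting point is the idea with which Derksen and Pevzner \cite{DP} realize the transfer ideal of the symmetric group as an elimination ideal. They write a polynomial in characteristic $p$ as $\sum_j x^jf_j(x^p)$, which turns a condition on the multiplicity of a root into a system of equations in $p$ independent polynomials $f_j$. We use this independence to perturb the $f_j$ one at a time. The splitting for $p=2$ also appears in \cite{FM}, and the device of varying a polynomial while its derivative stays fixed goes back to Poonen \cite{Poonen}; see also \cite{CE}.

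\subsection{Outline of paper} In Section \ref{sec: splitting}, we use the splitting to separate the two equations for a repeated root. Section \ref{sec: sum} bounds the total density of the resulting local obstructions. In Section \ref{sec: prime field}, we combine these to get the upper bound over $\FF_p$, and we construct covering systems which give the matching lower bound (Theorem \ref{thm: prime field}). The last two sections concern $\ZZ$, where further arguments are needed for the constants $3$ and $2$. In Section \ref{sec: char zero}, we count the repeated complex roots in the family $g\pm x^b$, which settles the monic case. Finally, in Section \ref{sec: large degree}, we control rational repeated roots $2$-adically and prove the conjecture in large degree (Theorem \ref{thm: large degree}).

\section{Splitting by exponents modulo $p$}\label{sec: splitting}

Fix a prime $p$. Through Section \ref{sec: prime field}, implied constants may depend on $p$. Every $f\in\FF_p[x]$ has a unique expression
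\[
f(x)=\sum_{j=0}^{p-1}x^jf_j(x^p).
\]
As observed in the proof of \cite[Thm 2.2]{DP}, $\alpha$ is a root of multiplicity at least $p$ exactly when $\alpha^p$ is a common root of $f_0,\ldots,f_{p-1}$. For roots of multiplicity at least $2$, the relevant identity is
\[
xf'(x)=\sum_{j=1}^{p-1}jx^jf_j(x^p),
\]
in which $f_0$ does not appear. Changing one coefficient of some $f_j$ with $j\neq0$ therefore fixes a short list of candidates for a repeated root, and we can then change a coefficient of $f_0$ without affecting the list.

\begin{lemma}\label{lem: separation}
Let $g\in\FF_p[x]$, let $\eps,\eta\in\{\pm1\}$, and suppose that $p\mid a$. If $\alpha$ is a repeated root of $g+\eps x^a+\eta x^b$, then
\begin{enumerate}
\item[(i)] $\alpha$ is a root of $D_b:=xg'+\eta bx^b$, which does not depend on $\eps$ or $a$, and
\item[(ii)] $\eps\alpha^a=-g(\alpha)-\eta\alpha^b$.
\end{enumerate}
\end{lemma}

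\begin{proof}
The term $\eps x^a$ only alters the piece $f_0$, so $D_b$ is $x$ times the derivative of $g+\eps x^a+\eta x^b$. Part (ii) says that $\alpha$ is a root.
\end{proof}

\begin{notation}\label{not: orders}
For $\ell$ prime to $p$, let $e(\ell)$ be the order of $p$ modulo $\ell$. For a monic irreducible $\pi\neq x$ in $\FF_p[x]$, let $\ell(\pi)$ be the multiplicative order of its roots. There are exactly $\varphi(\ell)/e(\ell)$ polynomials $\pi$ with $\ell(\pi)=\ell$, where $\varphi$ is Euler's function.

If $\alpha\in\overline{\FF}_p^\times$ has order $\ell$, let $\ell'$ and $\ell''$ be the orders of the groups $\langle\alpha,-1\rangle$ and $\langle\alpha,\FF_p^\times\rangle$. Thus $\ell'=\ell''=\ell$ when $p=2$, while $\ell'=\lcm(\ell,2)$ and $\ell''=\lcm(\ell,p-1)$ when $p$ is odd. For large $n$, put
\[
\cA=\{a:0<a<n,\ p\mid a\},\qquad \cB=\{b:1<b<n,\ p\nmid b\}.
\]
\end{notation}

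\begin{lemma}\label{lem: equidistribution}
Let $\alpha\in\overline{\FF}_p^\times$ have order $\ell$, and let $\beta\in\overline{\FF}_p$.
\begin{enumerate}
\item[(i)] The proportion of $(\eps,a)\in\{\pm1\}\times\cA$ with $\eps\alpha^a=\beta$ is at most $1/\ell'+1/|\cA|$.
\item[(ii)] The proportion of $b\in\cB$ with $b\alpha^b=\beta$ is at most $(1+O(\ell/n))/\ell''$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $(\eps,j)\mapsto\eps\alpha^{pj}$ is a homomorphism from $\{\pm1\}\times\ZZ/\ell\ZZ$ onto a group of order $\ell'$. The values $j=a/p$ lie in at most $|\cA|/\ell+1$ complete periods. So the proportion in (i) is at most $(1+\ell/|\cA|)/\ell'$, and $\ell\le\ell'$.

By the Chinese remainder theorem, $b\mapsto b\alpha^b$ is a homomorphism from $\FF_p^\times\times\ZZ/\ell\ZZ$ onto a group of order $\ell''$. Each of the at most $n/(p\ell)+1$ periods meeting $\cB$ therefore contains at most $(p-1)\ell/\ell''$ solutions. Since $|\cB|=(1-1/p)n+O(1)$, this gives (ii).
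\end{proof}

\begin{example}\label{ex: densities}
Consider $p=2$, so that $a$ is even and $b$ is odd. By Lemma \ref{lem: separation}, a polynomial $\pi$ of order $\ell$ can be a repeated factor of $g+x^a+x^b$ for only one class of $(a,b)$ modulo $\ell$. The factor $x^2+x+1$ excludes at most $1/9$ of the pairs, each of the two irreducible cubics excludes at most $1/49$, and the three irreducible quartics exclude at most $1/25$, $1/225$ and $1/225$. The factor $x+1$ may exclude all pairs, so it has to be treated separately.
\end{example}

\section{A sum over multiplicative orders}\label{sec: sum}

We now show that the densities of Example \ref{ex: densities} add up to less than $1$, for every $p$. Put
\[
w(\ell)=\frac{\varphi(\ell)}{\ell'\ell''},\qquad S_p=\sum_{\pi\neq x,\,x-1}\frac1{\ell(\pi)'\,\ell(\pi)''}=\sum_{\ell>1,\ p\nmid \ell}\frac{w(\ell)}{e(\ell)}.
\]
Sums of this kind converge by a theorem of Romanoff \cite{Romanoff}. To get a numerical bound, we follow the partial summation proof of Erd\H{o}s and Tur\'an \cite{ET}. Write $\Lambda(M)=\prod_{q\mid M}(1+1/q)$, where $q$ runs over primes.

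\begin{lemma}\label{lem: Lambda}
If $6\mid M$ and $X\geq\max(M,128)$, then $\Lambda(M)\le1.19\log\log X+0.92$.
\end{lemma}

\begin{proof}
If $M<480$, then $M$ has at most four prime factors, so $\Lambda(M)\le\Lambda(210)<2.75$. The right side exceeds $2.79$. Suppose that $M\geq480$, so that $\log\log M>1.82$. By \cite[Thm 15]{RS},
\[
M/\varphi(M)<e^\gamma\log\log M+2.50637/\log\log M,
\]
where $\gamma$ is Euler's constant. Since $6\mid M$, we have $\Lambda(M)=\frac{M}{\varphi(M)}\prod_{q\mid M}(1-q^{-2})\le\frac23\cdot\frac{M}{\varphi(M)}$, and the bound follows.
\end{proof}

\begin{prop}\label{prop: sum}
For every prime $p$, we have $S_p<1$.
\end{prop}

\begin{proof}
Let $H(m)$ be the sum of $w(\ell)$ over all $\ell\ge1$ prime to $p$ with $e(\ell)\le m$. Since $1/e=\sum_{m\geq e}1/(m(m+1))$,
\begin{equation}\label{eq: partial summation}
S_p+w(1)=\sum_{m\geq1}\frac{H(m)}{m(m+1)}.
\end{equation}
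Set $t_2=1$, and $t_p=\tau(p-1)/(2(p-1))$ for odd $p$, where $\tau$ counts divisors. Let $N_m=\prod_{i=1}^m(p^i-1)$. We claim that
\begin{equation}\label{eq: H}
H(1)\le t_p,\qquad H(m)\le t_p\Lambda(N_m)=t_p\frac{p}{p+1}\Lambda(pN_m).
\end{equation}
The first inequality is clear for $p=2$. For odd $p$ it holds because $w(\ell)\le1/(2(p-1))$ whenever $\ell\mid p-1$.

For the second, we sum $w(\ell)$ over all $\ell$ composed of primes dividing $N_m$. This sum is a product of local factors, one for each prime $q\mid N_m$. If $q^v$ exactly divides $p-1$, the factor at an odd $q$ is
\[
\sum_{i\geq0}\frac{\varphi(q^i)}{q^{i+\max(i,v)}}=q^{-v}\left(1+v\Big(1-\frac1q\Big)+\frac1q\right)\le\frac{v+1}{q^v}\Big(1+\frac1q\Big).
\]
The prime $q=2$ occurs only for odd $p$. Then $v\geq1$, and the factor is $(v+2)2^{-v-1}\le\frac12\cdot\frac{v+1}{2^v}\cdot\frac32$. Multiplying these bounds gives (\ref{eq: H}).

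For $m\geq3$, we have $6\mid pN_m$ and $pN_m\le p^{1+m(m+1)/2}\le p^{7m^2/9}$, and the last quantity is at least $128$. Lemma \ref{lem: Lambda} gives
\[
\Lambda(pN_m)\le C+2.38\log(m/3),\qquad\text{where } C=1.19\log(7\log p)+0.92.
\]
We also have $H(2)\le H(3)$ and
\[
\sum_{m\geq3}\frac{\log(m/3)}{m(m+1)}=\sum_{m\geq4}\frac1m\log\frac m{m-1}\le\frac13.
\]
As $C/2+2.38/3<2.42+0.6\log\log p$, equation (\ref{eq: partial summation}) yields
\[
S_p<t_p\left(\frac12+\frac p{p+1}\big(2.42+0.6\log\log p\big)\right)-w(1).
\]
For the first four primes, this gives the following.
\[
\begin{array}{c|cccc}
p&2&3&5&7\\ \hline
t_p&1&1/2&3/8&1/3\\
w(1)&1&1/4&1/8&1/12\\
\text{bound on }S_p&0.97&0.93&0.91&0.91
\end{array}
\]
For $p\geq11$, the elementary inequality $\tau(m)\le\sqrt{3m}$ gives $S_p<\sqrt3\,(2.92+0.6\log\log p)/(2\sqrt{p-1})$. This bound decreases with $p$ and is less than $0.95$ at $p=11$.
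\end{proof}

\section{The distance over a prime field}\label{sec: prime field}

For $k\geq2$, a polynomial is \textit{$k$-free} if it is nonzero and has no root of multiplicity $k$ or more. Define $d_k(f)$ like $d(f)$, with $k$-free in place of squarefree. Then $d_k(f)\le d_2(f)=d(f)$.

\begin{thm}\label{thm: prime field}
Fix a prime $p$ and an integer $k\geq2$. For all sufficiently large $n$, the maximum of $d_k(f)$ over all $f\in\FF_p[x]$ of degree $n$ is equal to $3$. In particular, \cite[Question 6.2]{DS} has a negative answer for every prime $p$.
\end{thm}

The theorem follows from Propositions \ref{prop: upper} and \ref{prop: lower} below. The case $k=p$ concerns the distance to the complement of the variety whose ideal is studied in \cite{DP}.

\subsection{Three changes suffice}

\begin{prop}\label{prop: upper}
If $n$ is sufficiently large in terms of $p$, then every $f\in\FF_p[x]$ of degree $n$ is within distance $3$ of a squarefree polynomial of degree $n$.
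\end{prop}

\begin{proof}
We first choose $g$ with $L(g-f)\le1$, and a sign $\eta$, such that no polynomial
\[
P=g+\eps x^a+\eta x^b,\qquad(\eps,a,b)\in\{\pm1\}\times\cA\times\cB,
\]
is divisible by $x^2$ or $(x-1)^2$.

If $p$ is odd, one of $f,f+1,f-1$ vanishes at neither $0$ nor $1$. Call it $g$, and choose $\eta$ with $g(1)\neq-2\eta$. Then $P(0)=g(0)$ and $P(1)\in\{g(1),g(1)+2\eta\}$ are nonzero. If $p=2$, then $P\equiv g\pmod{x^2}$ and $P\equiv g+1+x\pmod{(x-1)^2}$. The three polynomials $f,f+1,f+x$ are distinct modulo $x^2$ and distinct modulo $(x-1)^2$. Each of the two requirements rules out at most one of them, so one is a valid choice of $g$.

Now choose $(\eps,a,b)$ uniformly at random. We show that $P$ is squarefree with probability at least $1-S_p-o(1)$, uniformly in $f$. By Proposition \ref{prop: sum}, this suffices.

The polynomial $D_b$ of Lemma \ref{lem: separation} is zero for at most one $b\in\cB$, which we may discard. Otherwise, it has $O(n/\log n)$ distinct irreducible factors. Indeed, there are $O(\sqrt n)$ irreducibles of degree at most $\frac12\log_pn$, and at most $2n/\log_pn$ of larger degree divide $D_b$. By Lemma \ref{lem: separation} and Lemma \ref{lem: equidistribution}(i), for fixed $b$ the probability that $P$ is not squarefree is at most
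\begin{equation}\label{eq: fixed b}
\sum_{\substack{\pi\mid D_b\\ \pi\neq x,\,x-1}}\left(\frac1{\ell(\pi)'}+\frac1{|\cA|}\right).
\end{equation}
Put $Y=n/\sqrt{\log n}$. The terms $1/|\cA|$ contribute $O(1/\log n)$, and the terms $1/\ell(\pi)'$ with $\ell(\pi)>Y$ contribute $O(1/\sqrt{\log n})$.

Suppose that $\ell(\pi)\le Y$, and let $\alpha$ be a root of $\pi$. Then $\pi\mid D_b$ exactly when $b\alpha^b=-\eta\alpha g'(\alpha)$. By Lemma \ref{lem: equidistribution}(ii), this has probability at most $(1+o(1))/\ell(\pi)''$, uniformly in $\pi$. Hence the average of (\ref{eq: fixed b}) over $b$ is at most $(1+o(1))S_p+o(1)$, as desired.
\end{proof}

\begin{cor}\label{cor: bounded}
There is an absolute constant bounding $d(f)$ for all $f\in\ZZ[x]$.
\end{cor}

\begin{proof}
An integer polynomial with odd leading coefficient is squarefree if its reduction modulo $2$ is. So for large $n$, we can make the leading coefficient odd and apply Proposition \ref{prop: upper} to get $d(f)\le4$. For any $n\geq1$ we have $d(f)\le n$, since $f+c$ has a repeated root for at most $n-1$ constants $c$.
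\end{proof}

\subsection{Two changes do not suffice}

We use covering systems in the manner of Erd\H{o}s \cite{Erdos} and Schinzel \cite{Schinzel}. Here a modulus may be used many times, because many irreducible polynomials have the same order.

\begin{lemma}\label{lem: covering}
Let $m$ and $Q$ be positive integers. There are pairwise disjoint finite sets $\cP_1,\ldots,\cP_m$ of monic irreducibles $\pi\neq x$ in $\FF_p[x]$, and integers $c_\pi\geq0$, such that for each $i$ the classes $c_\pi\bmod Q\ell(\pi)$ with $\pi\in\cP_i$ cover $\ZZ$.
\end{lemma}

\begin{proof}
Let $K\le2^{j^2}$ be the product of the first $j$ primes, and let $M=p^K-1$. By Zsigmondy's theorem \cite{Zsigmondy}, for each $d>6$ there is a prime modulo which $p$ has order $d$. Applying this to the divisors of $K$ shows that $M$ has at least $2^j-6$ distinct prime factors. Since $e(\ell)\le K$ for $\ell\mid M$,
\[
\sum_{\pi:\ \ell(\pi)\mid M}\frac1{\ell(\pi)}=\sum_{\ell\mid M}\frac{\varphi(\ell)}{\ell\,e(\ell)}\geq\frac1K\prod_{q\mid M}\Big(2-\frac1q\Big)\geq\frac1K\Big(\frac32\Big)^{2^j-6}.
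\]
As $\log M<K\log p$, this exceeds $m(Q\log(QM)+1)$ when $j$ is large. Each term is at most $1$, so we can select disjoint sets $\cP_1,\ldots,\cP_m$ on each of which the sum of $1/\ell(\pi)$ exceeds $Q\log(QM)$.

Go through $\cP_i$ in any order. Choose each $c_\pi$ so that its class contains at least the fraction $1/(Q\ell(\pi))$ of the residues modulo $QM$ not yet covered. The number of residues left at the end is at most
\[
QM\exp\Big(-\sum_{\pi\in\cP_i}\frac1{Q\ell(\pi)}\Big)<1.\qedhere
\]
\end{proof}

\begin{prop}\label{prop: lower}
Fix $k\geq2$. There is a residue class in $\FF_p[x]$, modulo a nonzero polynomial, such that no $f$ in this class is within distance $2$ of a $k$-free polynomial of any degree.
\end{prop}

\begin{proof}
Let $Q\geq k$ be a power of $p$. If $\ell=\ell(\pi)$, then $\pi^k$ divides $(x^\ell-1)^Q=x^{Q\ell}-1$. Consider the finitely many pairs $(v,\eps)$ with $v\in\{\pm x^j:0\le j<k\}$ and $\eps\in\{0,\pm1\}$. Lemma \ref{lem: covering} gives a set $\cP_{v,\eps}$ for each of them. By the Chinese remainder theorem, the conditions
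\[
f\equiv0\pmod{x^k},\qquad f\equiv-v-\eps x^{c_\pi}\pmod{\pi^k}\quad\text{for all }(v,\eps)\text{ and }\pi\in\cP_{v,\eps}
\]
define a residue class.

Let $f$ lie in this class, and suppose that $L(u)\le2$. If $u$ has no term of degree less than $k$, then $x^k$ divides $f+u$. Otherwise $u=v+\eps x^b$ for some pair $(v,\eps)$ and some $b\geq0$. There is a $\pi\in\cP_{v,\eps}$ with $b\equiv c_\pi\pmod{Q\ell(\pi)}$, and then $\pi^k$ divides $f+u$.
\end{proof}

\section{Counting repeated roots in characteristic zero}\label{sec: char zero}

In characteristic $p$, the term $x^a$ was useful because $x\frac{d}{dx}$ kills it. In characteristic zero, the term $x^b$ is killed by $x\frac{d}{dx}-b$. Thus a nonzero repeated root $\alpha$ of $g+\eps x^b$ satisfies
\begin{equation}\label{eq: repeated}
\theta(\alpha)=b\quad\text{and}\quad g(\alpha)=-\eps\alpha^b,\qquad\text{where }\theta=xg'/g.
\end{equation}
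In particular, $\alpha$ determines $b$ and $\eps$. We count these $\alpha$ by letting $b$ vary over the real numbers and using a Rolle-type argument, in the spirit of Khovanskii's theory of fewnomials \cite{Khovanskii}.

\begin{prop}\label{prop: count}
Let $g\in\CC[x]$ have degree $n\geq1$ and $r$ distinct roots, and suppose that $g(0)\neq0$.
\begin{enumerate}
\item[(i)] The polynomials $g\pm x^b$ with $1\le b\le n-1$ have at most $3r$ distinct repeated roots in all.
\item[(ii)] Suppose that the polynomials $g\pm x^b$ with $1\le b\le n$ have in all $E_<$ distinct repeated roots in the open unit disc and $E_=$ on the unit circle. Then $2E_<+E_=\le4r$.
\end{enumerate}
\end{prop}

\begin{proof}
The rational function $\theta$ has a simple pole at each root of $g$ and no other poles, with $\theta(0)=0$ and $\theta(\infty)=n$. So $\theta=A/B$ with $A$ and $B$ coprime of degree $r$. It is a branched covering of the Riemann sphere, so for real $t$ the solutions of $\theta(x)=t$, counted with multiplicity, can be listed as continuous functions $x_1(t),\ldots,x_r(t)$ which are differentiable away from finitely many $t$. No $x_j(t)$ is a root of $g$. Wherever $x_j(t)\neq0,\infty$, put
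\[
W_j(t)=\log|g(x_j(t))|-t\log|x_j(t)|.
\]
The terms involving $x_j'(t)$ cancel when we differentiate, because $\theta(x_j(t))=t$. Hence
\begin{equation}\label{eq: W}
W_j'(t)=-\log|x_j(t)|
\end{equation}
away from finitely many $t$. By (\ref{eq: repeated}), each repeated root of $g\pm x^b$ is equal to $x_j(b)$ for some $j$ with $W_j(b)=0$.

Call a pair $(j,t)$ a \textit{crossing} if $|x_j(t)|=1$. We claim that there are at most $2r$ crossings. Consider the real trigonometric polynomial
\[
T(s)=\operatorname{Im}\big(A(e^{is})\overline{B(e^{is})}\big)
\]
of degree at most $r$. It is nonzero, because $\operatorname{Im}\theta(e^{is})=-\frac d{ds}\log|g(e^{is})|$ and $|g(e^{is})|^2$ is a trigonometric polynomial of degree exactly $n$. Replacing $A$ by $A-tB$, with $t$ real, does not change $T$. So a root of $A-tB$ of multiplicity $m$ on the unit circle gives a zero of $T$ of order at least $m$. Each point of the circle arises for at most one $t$, and $T$ has at most $2r$ zeros in a period, counted with multiplicity. This proves the claim.

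For (i), note that $W_j$ is defined and continuous on $(0,n)$. By (\ref{eq: W}), it is strictly monotone between consecutive crossings. If the $j$th branch has $c_j$ crossings, then $W_j$ has at most $c_j+1$ zeros in $(0,n)$. Summing over $j$ gives at most $2r+r$.

For (ii), let $x_j(b)$ be a repeated root in the open disc. Let $I$ be the largest subinterval of $(0,\infty)$ containing $b$ on which $|x_j|<1$. By (\ref{eq: W}), $W_j$ is strictly increasing on $I$, so distinct roots give distinct pairs $(j,I)$. The left end of $I$ is either $0$ or a crossing at which $W_j<0$, that is, $|g|<1$. The right end is either $\infty$ or a crossing at which $|g|>1$. Hence no crossing is an end of two such intervals. At most $2r$ of the $2E_<$ ends are equal to $0$ or $\infty$, and the rest are distinct crossings with $|g|\neq1$. Each repeated root on the circle gives a further crossing, with $|g|=1$. Therefore $2E_<+E_=\le2r+2r$.
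\end{proof}

\begin{thm}\label{thm: monic}
If the constant coefficient or the leading coefficient of $f\in\ZZ[x]$ has absolute value at most $2$, then $d(f)\le2$. In particular, the conjecture of Dubickas and Sha holds for all monic polynomials.
\end{thm}

\begin{proof}
We may assume that $n=\deg f\geq1$. Suppose first that $|f(0)|\le2$. Then one of $f,f+1,f-1$ has constant term $\pm1$; call it $g$. Assume that neither $g$ nor any of the $2n$ polynomials $g\pm x^b$ with $1\le b\le n$ is squarefree. Then $g$ has $r\le n-1$ distinct roots.

Each $g\pm x^b$ is divisible by $h^2$ for some irreducible $h\in\ZZ[x]$ of positive degree, and $h(0)=\pm1$. The product of the roots of $h$ thus has absolute value at most $1$. So either $h$ has a root in the open unit disc, or it has at least two roots on the unit circle, or its only root is $1$ or $-1$. By (\ref{eq: repeated}), no two of the $2n$ polynomials share a repeated root, so the last case occurs at most twice. Hence $2E_<+E_=\geq4n-2>4r$, contradicting Proposition \ref{prop: count}(ii).

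Now suppose that $|f(0)|\geq3$ and that the leading coefficient has absolute value at most $2$. By the first case, $x^nf(1/x)$ is within distance $2$ of a squarefree polynomial $P$ of degree at most $n$. The degree of $P$ is exactly $n$, since $|f(0)|\geq3$. So $x^nP(1/x)$ is squarefree, and it is within distance $2$ of $f$.
\end{proof}

For general $f$, the obstacle is the presence of rational repeated roots, since all others come in conjugate sets of size at least two. Those which are $2$-adic units are easy to control.

\begin{prop}\label{prop: criterion}
Let $g\in\ZZ[x]$ have degree $n\geq3$, with $g(0)\neq0$. Suppose that fewer than $\lfloor(n-1)/2\rfloor$ of the polynomials $g\pm x^b$ with $1\le b\le n-1$ have a rational repeated root which is not a $2$-adic unit. Then $g$ or one of these polynomials is squarefree.
\end{prop}

\begin{proof}
Suppose not, so that $g$ has $r\le n-1$ distinct roots. If $P=g+\eps x^b$ has a repeated root $\alpha\in\ZZ_2^\times$, then $(x-\alpha)^2$ divides $P$ in $\ZZ_2[x]$. Hence $4$ divides $P(1)=g(1)+\eps$, and $2$ divides $P'(1)=g'(1)+\eps b$. These conditions determine $\eps$ and the parity of $b$, so they hold for at most $\lceil(n-1)/2\rceil$ of the polynomials.

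It follows that fewer than $n-1$ of the $2(n-1)$ polynomials have a rational repeated root. Each of the others has at least two repeated roots. The total number of distinct repeated roots thus exceeds $3(n-1)\geq3r$, contradicting Proposition \ref{prop: count}(i).
\end{proof}

\begin{thm}\label{thm: three}
Every $f\in\ZZ[x]$ satisfies $d(f)\le3$. If the constant coefficient or the leading coefficient of $f$ is odd, then $d(f)\le2$.
\end{thm}

\begin{proof}
If $n\le2$, one of $f$ and $f+1$ is squarefree. Let $n\geq3$, and form $g$ by adding $1$ to whichever of the constant and leading coefficients of $f$ are even. For $1\le b\le n-1$, both extreme coefficients of $g\pm x^b$ are odd, so all of its rational roots are $2$-adic units. By Proposition \ref{prop: criterion}, $d(f)\le L(g-f)+1$.
\end{proof}

\section{Proof of the conjecture in large degree}\label{sec: large degree}

In this section, we show that the hypothesis of Proposition \ref{prop: criterion} holds for some $g=f\pm x^a$ when $n$ is large. Throughout, $|\cdot|$ is the absolute value on $\overline{\QQ}_2$ with $|2|=1/2$, and $\lambda=2\log_2n+4$. Implied constants are absolute and effectively computable.

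\subsection{Cells}

We write $Z(\psi,\Delta)$ for the number of zeros of $\psi$ in a disc $\Delta$, counted with multiplicity. Recall the theory of Newton polygons \cite[Ch.~6]{Robert}: if $\sum c_iz^i$ is nonzero and converges for $|z|\le\sigma$, then the largest and the smallest index maximizing $|c_i|\sigma^i$ count its zeros in $|z|\le\sigma$ and in $|z|<\sigma$, respectively. The first lemma is a $2$-adic substitute for Rolle's theorem. Estimates of this type were used by Lenstra \cite{Lenstra}.

\begin{lemma}\label{lem: rolle}
Let $\Delta$ be a closed disc, and let $2\Delta$ be the concentric closed disc of twice the radius. Let $\psi$ be a nonconstant rational function with no pole in $2\Delta$ and with $Z(\psi,\Delta)\le n$. Then
\[
Z(\psi,\Delta)\le Z(\psi',2\Delta)+\lambda.
\]
\end{lemma}

\begin{proof}
Expand $\psi=\sum c_iz^i$ about the center, and let $\sigma$ be the radius of $\Delta$. Put $\mu=Z(\psi,\Delta)$ and $\nu=Z(\psi',2\Delta)+1$. We may assume that $\mu\geq1$. The index $\mu$ maximizes $|c_i|\sigma^i$, and $\nu$ maximizes $|ic_i|(2\sigma)^i$. Hence
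\[
|\mu c_\mu|(2\sigma)^\mu\le|c_\nu|(2\sigma)^\nu\le2^\nu|c_\mu|\sigma^\mu,
\]
and so $2^{\mu-\nu}\le1/|\mu|\le n$.
\end{proof}

\begin{defn}\label{def: cell}
Let $\psi$ be a nonconstant Laurent polynomial over $\QQ_2$ with at most $n$ nonzero roots, counted with multiplicity. For $y\in\QQ_2^\times$ with $\psi(y)\neq0$, let $\rho$ be the distance from $y$ to the set consisting of $0$ and the roots of $\psi$. The open disc $|z-y|<\rho$ is the \textit{$\psi$-cell} of $y$. Call the cell \textit{large} if $\rho=|y|$, and \textit{small} otherwise. Call it \textit{flat} if it contains some $y\in\QQ_2$ with $|y\psi'(y)|\le|\psi(y)|$.
\end{defn}

By the ultrametric inequality, two $\psi$-cells are equal or disjoint, and $|x|$ and $|\psi|$ are constant on each cell. The boundary distance $\rho$ of a small cell is attained at a root of $\psi$, which we call a \textit{nearest root}.

\begin{lemma}\label{lem: cells}
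Each root of $\psi$ is a nearest root for at most $\lambda$ of the small flat cells which contain no zero of $\psi'$.
\end{lemma}

\begin{proof}
Take such a cell, with radius $\rho$ and with $y$ as in the definition of flatness. The expansion $\psi(y+z)=\sum c_iz^i$ converges for $|z|\le\rho$, since $\rho<|y|$. If $m$ is the number of roots at distance $\rho$ from $y$, then $1\le m\le n$ and $|c_m|\rho^m=|c_0|$. As $\psi'$ has no zero in the cell,
\[
|mc_m|\rho^{m-1}\le|c_1|\le|c_0|/|y|.
\]
Thus $\rho\geq|m||y|\geq|y|/n$.

Let $\beta$ be a nearest root. Then $|\beta|=|y|$, so $|\beta|/n\le\rho<|\beta|$. The integer $k$ with $2^{-k}<\rho\le2^{1-k}$ therefore takes at most $\log_2n+2$ values once $\beta$ is fixed. For given $\beta$ and $k$, the point $y$ lies in a single coset of $2^{k-1}\ZZ_2$, and the cell contains $y+2^k\ZZ_2$. So there are at most two cells for each $k$.
\end{proof}

\subsection{Repeated roots which are not units}

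\begin{prop}\label{prop: nonunits}
Let $f\in\ZZ[x]$ have degree $n\geq3$, with $f(0)\neq0$. There are $O(n\log^3n)$ tuples $(a,b,\eps,\eta)$, with $0<a<b<n$ and $\eps,\eta\in\{\pm1\}$, for which $f+\eps x^a+\eta x^b$ has a repeated root $y\in\QQ_2$ with $|y|\neq1$.
\end{prop}

\begin{proof}
We have $y\neq0$. Replacing $f$ by $x^nf(1/x)$ exchanges the cases $|y|<1$ and $|y|>1$, so it is enough to count tuples with a repeated root satisfying $|y|<1$. Write $f=\sum c_ix^i$. If $f$ has an odd coefficient, we discard the $O(n)$ tuples in which $a$ is the least index of an odd coefficient.

\textit{Step 1: the $f$-cell of $y$.} Since $y$ is a repeated root and $a<b$,
\[
|f(y)|=|y|^a\quad\text{and}\quad|yf'(y)|=|\eps ay^a+\eta by^b|\le|y|^a.
\]
So $y$ lies in a flat $f$-cell, and this cell determines $a$. We claim that only $O(n\lambda)$ cells arise in this way. At most $n$ cells contain a zero of $f'$, and by Lemma \ref{lem: cells} there are at most $n\lambda$ other small flat cells.

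A large cell is determined by $\sigma=|y|$, because $\ZZ_2^\times=1+2\ZZ_2$. On it, $|y-\beta|=\max(\sigma,|\beta|)$ for each root $\beta$ of $f$, so $|f(y)|=\max_i|c_i|\sigma^i$. Suppose that two large cells, with $\sigma_1<\sigma_2<1$, arise for the same $a$. Then $\max_i|c_i|\sigma^{i-a}=1$ for both $\sigma=\sigma_1$ and $\sigma=\sigma_2$. An index $i$ attaining the maximum at $\sigma_2$ has $i\le a$, since $|c_i|\le1$. If $i<a$, the maximum at $\sigma_1$ would exceed $1$. Hence $c_a$ is odd. No $c_i$ with $i<a$ is odd, since that would also make the maximum exceed $1$. This value of $a$ was discarded. So at most $n$ large cells arise, which proves the claim.

\textit{Step 2: the tuples belonging to one cell.} Fix one of these cells $D$, and hence $a$. Fix $\eps$, and put $\psi=x^{-a}f+\eps$ and $\theta=xf'/f$. Both are nonconstant, as $f$ is not a monomial. Since $y$ is a repeated root of $\psi+\eta x^{b-a}$,
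\[
|\psi(y)|=|y|^{b-a}\quad\text{and}\quad|y\psi'(y)|\le|y|^{b-a}.
\]
So $y$ lies in a flat $\psi$-cell, and this cell determines $b$.

The set $D\cap\QQ_2$ is a coset of some $2^k\ZZ_2$, where $2^{-k}$ is less than the radius of $D$. It is covered by four closed discs $\Delta$ of radius $2^{-k-2}$, and each satisfies $4\Delta\subset D$. If $\psi$ has no root in $\Delta$, then $\Delta$ lies in a single $\psi$-cell. Otherwise, every $\psi$-cell of a point of $\Delta$ is small and is contained in $\Delta$, as are its nearest roots. By Lemma \ref{lem: cells}, the number of flat $\psi$-cells meeting $\Delta\cap\QQ_2$ is in either case at most
\[
1+Z(\psi',\Delta)+\lambda Z(\psi,\Delta).
\]
Now $\psi'=x^{-a-1}f\cdot(\theta-a)$, and neither $x$ nor $f$ vanishes on $D$. Two applications of Lemma \ref{lem: rolle} give
\[
Z(\psi',2\Delta)=Z(\theta-a,2\Delta)\le Z(\theta',D)+\lambda,\qquad Z(\psi,\Delta)\le Z(\theta',D)+2\lambda.
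\]
Allowing for the four discs and the two signs, $D$ accounts for $O(\lambda Z(\theta',D)+\lambda^2)$ tuples.

The cells $D$ are disjoint, and $\theta'$ has at most $2n$ zeros in $\overline{\QQ}_2$. Summing over the $O(n\lambda)$ cells of Step 1 gives $O(n\lambda^3)$ tuples.
\end{proof}

\begin{thm}\label{thm: large degree}
There is an effectively computable absolute constant $n_0$ such that every $f\in\ZZ[x]$ of degree $n\geq n_0$ satisfies $d(f)\le2$.
\end{thm}

\begin{proof}
By Theorem \ref{thm: monic}, we may assume that $f(0)\neq0$. Consider the $2(n-1)$ polynomials $g=f+\eps x^a$ with $0<a<n$. Each has degree $n$ and nonzero constant term. For each $g$, count the pairs $(b,\eta)$ with $0<b<n$ for which $g+\eta x^b$ has a rational repeated root that is not a $2$-adic unit.

Each tuple of Proposition \ref{prop: nonunits} is counted for two choices of $(a,\eps)$, and $b=a$ contributes at most two pairs for each $g$. So for some $g$ the count is $O(\log^3n)$. When $n$ is large, this is less than $\lfloor(n-1)/2\rfloor$. By Proposition \ref{prop: criterion}, either $g$ or some $g\pm x^b$ with $0<b<n$ is squarefree, and each of these is within distance $2$ of $f$.
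\end{proof}

Together with the examples of \cite{DS}, this shows that the maximum of $d(f)$ over integer polynomials of degree $n$ is exactly $2$ for all large $n$.

\begin{remark}\label{rem: open}
The conjecture of Dubickas and Sha is not proved here for polynomials of degree less than $n_0$ whose constant and leading coefficients are both even and both of absolute value at least $4$. For these we have only the bound $d(f)\le3$ of Theorem \ref{thm: three}. The threshold for $n$ in Theorem \ref{thm: prime field} depends on $p$, and we do not obtain a bound over $\FF_p$ which is uniform in both $p$ and $n$. Our arguments say nothing about Tur\'an's original problem on irreducible polynomials.
\end{remark}

\end{document}
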